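# The exact modulus of smoothness of the Brownian convex hull

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alexander and Eldan proved that the convex hull of Brownian motion in $\mathbb R^n$ has a $C^1$ boundary. We determine exactly how smooth it is. For every $n\ge2$, the uniform modulus of continuity of the unit normal is almost surely asymptotic to $\frac{(n-1)\pi}{2}\frac{\log\log(1/r)}{\log(1/r)}$. We also find the limiting shapes of the near-singularities, the exact modulus in a fixed direction, and the Hausdorff dimension of the exceptional directions.

## 1. Introduction

Let $B$ be a standard Brownian motion in $\mathbb R^n$, $n\ge2$, and let $K=K(B)=\operatorname{conv}B[0,1]$.

### Known results

For $n=2$, Lévy stated that $\partial K$ is $C^1$, and El Bachir [EB] proved it. Cranston, Hsu and March [CHM] gave another proof. They also showed that $\partial K$ is not $C^{1,\eta}$ when $x\eta(x)$ is convex and $\int_0^1\eta(x)\,dx/x<\infty$.

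Burdzy and San Martin [BSM] and Mountford [Mo] studied the planar hull near its lowest point. Mountford identified the critical upper function there as $\frac\pi2|x|\log\log\log(1/|x|)/\log(1/|x|)$. Related results at a fixed slope, for graphs of real Lévy processes, are in [BGM].

For $n\ge3$, smoothness was asked by Eldan [El] and proved by Alexander and Eldan [AE]. Their theorem is qualitative. To my knowledge, no modulus of continuity for the normal has been given for $n\geq 3$, and the exact uniform modulus was not known even for $n=2$.

### New results

Let $S$ be the unit sphere and $\nu:\partial K\to S$ the outer unit normal. For a nonempty compact set $E\subset S$, put
$$\omega_E(r)=\sup\{|\nu(x)-\nu(x')|:\ x,x'\in\partial K,\ \nu(x)\in E,\ |x-x'|\le r\}.$$
Write $\omega=\omega_S$, $\omega_u=\omega_{\{u\}}$, and
$$\psi(r)=\frac\pi2\,\frac{\log\log(1/r)}{\log(1/r)}.$$

**Theorem 1.** Almost surely, $\partial K$ is $C^1$ and, as $r\to0$,
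$$\omega(r)=(n-1)\,\psi(r)+O\!\left(\frac{\log\log\log(1/r)}{\log(1/r)}\right).$$

Thus $\partial K$ is $C^{1,\eta}$ if and only if $\liminf_{r\to0}\eta(r)/\psi(r)>0$.

Theorem 1 is a special case of a result that allows any set of directions and any shape of near-singularity. Let $e=e_n$, identify $e^\perp$ with $\mathbb R^{n-1}$, and let $\mathbb B$ be the closed unit ball of $\mathbb R^{n-1}$. Let $\mathcal K_0$ be the space of compact convex subsets of $\mathbb R^{n-1}$ containing $0$, with the Hausdorff metric. Write $h_Q$ for the support function of $Q$ and $\kappa_d$ for the volume of the unit ball of $\mathbb R^d$. Put
$$V(g)=\frac1{\kappa_{n-2}}\int_{S^{n-2}}g,\qquad V_1(Q)=V(h_Q).$$
Then $V_1$ is the first intrinsic volume. It is continuous, Minkowski linear and strictly increasing under inclusion. For a segment it equals the length.

A *frame over $E$* is a pair $(x,O)\in\partial K\times O(n)$ with $Oe=\nu(x)\in E$. When $\omega(r)\le1$, define the set of slopes of $\partial K$ near $x$ by
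$$G(x,r)=\Big\{\frac{\nu(x')}{\langle\nu(x'),\nu(x)\rangle}-\nu(x):\ x'\in\partial K,\ |x'-x|\le r\Big\}\subset\nu(x)^\perp .$$
Let $N_E(\delta)$ be the least number of closed $\delta$-balls centred in $E$ that cover $E$.

**Theorem 2.** There is $C_*=C_*(n)$ with the following property. Fix a nonempty compact $E\subset S$ and $Q\in\mathcal K_0$ with $V_1(Q)=1$. With $L=\log(1/r)$, put
$$a_\pm(r)=\frac{\pi}{2L}\big(\log N_E(1/L)\pm C_*\log\log L\big).$$
Almost surely, for all small $r$:

1. no frame over $E$ satisfies $a_+(r)\,OQ\subset\operatorname{conv}G(x,r)$;
2. if $a_-(r)>0$, some frame over $E$ satisfies $a_-(r)\,OQ\subset G(x,r)$.

In particular, $\omega_E(r)=\frac{\pi}{2L}\big(\log N_E(1/L)+O(\log\log L)\big)$ almost surely.

Let $\mathcal S_r(E)\subset\mathcal K_0$ be the family of sets $\psi(r)^{-1}O^{-1}\operatorname{conv}G(x,r)$, where $(x,O)$ ranges over the frames over $E$.

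**Theorem 3.** Almost surely, as $r\to0$, the family $\mathcal S_r(S)$ converges to
$$\{Q\in\mathcal K_0:V_1(Q)\le n-1\}$$
in the Hausdorff distance between subsets of $\mathcal K_0$.

We have $V_1(Q)\ge\operatorname{diam}Q$, with equality only for segments. So where the modulus of Theorem 1 is attained, the slopes asymptotically form a segment, as they do at the edge of a wedge.

**Theorem 4.** (a) For each fixed $u\in S$, almost surely
$$\limsup_{r\to0}\ \omega_u(r)\,\frac{\log(1/r)}{\log\log\log(1/r)}=\frac\pi2 .$$
(b) Almost surely, for every $a\in[0,n-1)$, the set
$$F_a=\{u\in S:\limsup_{r\to0}\omega_u(r)/\psi(r)\ge a\}$$
has Hausdorff dimension $n-1-a$.

Part (a) extends Mountford's law to all dimensions.

### Method

The proofs do not use the results above. For the upper bounds we round a random cone to one of finitely many slightly larger cones, which need not be convex. We then apply the classical first-moment argument for cone points (see [Ev], [MP]) and a quantitative form of Hadamard's eigenvalue variation formula.

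For the lower bounds we create a corner by resampling one short piece of the path so that the hull only grows. This monotonicity allows a switching (double-counting) argument in place of a second-moment estimate. The last step of Theorem 4(b) follows the method of Khoshnevisan, Peres and Xiao [KPX].

Constants $c,C>0$ depend only on $n$ and may change from line to line. We write a point $y-ze$, with $y\in\mathbb R^{n-1}$, as $(y,z)$, and call $z$ its *depth*. For $Q\in\mathcal K_0$ we use the sublinear function
$$\Phi_Q(y,z)=\max_{q\in Q}\langle e+q,\,y-ze\rangle=h_Q(y)-z .$$

## 2. Cones close to a half-space

In this section $g:\mathbb R^{n-1}\to\mathbb R$ is positively homogeneous of degree one and $\lambda$-Lipschitz, where $\lambda\le\lambda_0$ and $\lambda_0=\lambda_0(n)\le\frac12$ is small. Put $D_g=\{z>g(y)\}$ and $\Omega_g=D_g\cap S$. Let $\mu$ be the first Dirichlet eigenvalue of $-\Delta_S$ on $\Omega_g$. Define $p=p(g)>0$ by $p(p+n-2)=\mu$.

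**Lemma 1.** $|p-1-V(g)/\pi|\le C\lambda^2$.

*Proof.* Use coordinates $(y,z)=(\xi\cos\phi,\sin\phi)$ with $\xi\in S^{n-2}$. Then $\Omega_g=\{\phi>\gamma(\xi)\}$, where $\gamma=\arctan g$. Fix a smooth $\chi$ with $\chi(0)=1$ and $\chi=0$ on $[\pi/4,\pi/2]$. The map
$$T(\xi,\phi)=(\xi,\phi+\gamma(\xi)\chi(\phi))$$
is bi-Lipschitz from the hemisphere $\Omega_0$ onto $\Omega_g$. It changes the metric by $O(\lambda)$ in $L^\infty$.

Let $a$ and $b$ be the pullbacks under $T$ of the forms $\int_{\Omega_g}(\nabla f\cdot\nabla f'-(n-1)ff')$ and $\int_{\Omega_g}ff'$. Let $a_0,b_0$ be these forms for $g=0$. As bilinear forms on $H^1(\Omega_0)$, both $a-a_0$ and $b-b_0$ have norm $O(\lambda)$.

The first eigenfunction of $\Omega_0$ is $f_0=z$, with eigenvalue $n-1$, and $b_0(f_0,f_0)=\pi\kappa_{n-2}/n$. Write $z\circ T=f_0+k$. Then $\|k\|_{H^1}=O(\lambda)$, and $k=\sin\gamma$ on the equator. Since $-\Delta_Sz=(n-1)z$ on all of $S$, we have $a(f_0,f_0+k)=0$. Green's formula now gives
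$$a(f_0,f_0)=-a_0(f_0,k)+O(\lambda^2)=\int_{S^{n-2}}\sin\gamma+O(\lambda^2).$$
Hence
$$\varepsilon:=\frac{a(f_0,f_0)}{b(f_0,f_0)}=\frac{nV(g)}\pi+O(\lambda^2).$$
By Rayleigh's principle, $\mu\le n-1+\varepsilon$.

Conversely, write $f\in H^1_0(\Omega_0)$ as $tf_0+w$ with $b_0(f_0,w)=0$. Then $a_0(f_0,w)=0$, and the spectral gap gives $a_0(w,w)\ge c\|w\|_{H^1}^2$. The form $a-\varepsilon b$ vanishes at $(f_0,f_0)$ and differs from $a_0$ by $O(\lambda)$. Therefore
$$(a-\varepsilon b)(f,f)\ge(c-C\lambda)\|w\|_{H^1}^2-C\lambda|t|\,\|w\|_{H^1}\ge-C\lambda^2t^2\ge-C\lambda^2b(f,f).$$
So $\mu=n-1+nV(g)/\pi+O(\lambda^2)$. Since $d\mu/dp=n$ at $p=1$, the lemma follows. ∎

We take $\lambda_0$ so small that $p\in[\frac12,\frac32]$. Let $\zeta$ be the exit time of Brownian motion from $D_g$. The point of the next lemma is that its constants do not depend on $g$.

**Lemma 2.** (a) For $x\in D_g$ and $t>0$, we have $\mathbb P_x(\zeta>t)\le C(|x|/\sqrt t)^p$.

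(b) There is $A=A(n)$ with the following property. Let $g=h_Q$, where $Q\in\mathcal K_0$ and $Q\subset\lambda_0\mathbb B$. Let $W=(Y,Z)$ be a Brownian motion started at $0$. For $0<\sigma\le\frac12$ and $t\in[\frac13,\frac23]$,
$$\mathbb P\big(\Phi_Q(W_s)<2\sigma\text{ and }|W_s|\le A\text{ for all }s\le t;\ Z_t\ge1\big)\ge c\,\sigma^p .$$

*Proof.* Use the skew product $R_t\,\Theta(U_t)$. Here $R$ is the radial part, $U_t=\int_0^tR_s^{-2}ds$, and $\Theta$ is an independent spherical Brownian motion.

From any starting point, $\Theta$ stays in $\Omega_g$ for time $v$ with probability at most $Ce^{-\mu v/2}$. This is trivial for $v\le1$. For $v>1$ it follows from the boundedness of the spherical heat kernel at time $1$ and the $L^2$ bound for the killed semigroup. If the starting density is proportional to the first eigenfunction, the probability is exactly $e^{-\mu v/2}$.

Tilting by the martingale $(R_t/R_0)^pe^{-\mu U_t/2}$ gives a law $\hat{\mathbb P}$ under which $R$ is a Bessel process of dimension $n+2p$ (Girsanov's theorem; see [RY, Ch. XI]). Comparison with the process started at $0$ gives $\hat{\mathbb E}R_t^{-2p}\le Ct^{-p}$. So for any event $\mathcal A$ determined by $(R_s)_{s\le t}$,
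$$\mathbb P_x(\zeta>t,\ \mathcal A)\le C|x|^p\,\hat{\mathbb E}[R_t^{-p};\mathcal A]\le C(|x|/\sqrt t)^p\,\hat{\mathbb P}(\mathcal A)^{1/2}.\tag{1}$$
This proves (a).

For (b), first start at $\sigma\theta$, where $\theta$ has density proportional to the first eigenfunction. The survival probability is
$$\sigma^p\,\hat{\mathbb E}R_t^{-p}\ge\sigma^p(\hat{\mathbb E}R_t^2)^{-p/2}\ge c\sigma^p.$$
The cone $D_g$ is convex and contains $(0,2\sigma)-\sigma\theta$ for every $\theta\in S$. Hence $\mathbb P_{(0,2\sigma)}(\zeta>t)\ge c\sigma^p$. This is the probability that $\Phi_Q(W_s)<2\sigma$ for all $s\le t$.

Given $Y$ and the bridge $(Z_s-\frac stZ_t)_{s\le t}$, that event is increasing in $Z_t$. So adding the condition $Z_t\ge1$ costs at most a constant factor. By (1), adding the condition $\sup_{s\le t}|W_s|\le A$ removes probability at most $C\sigma^p/(A-1)$. Take $A$ large. ∎

**Lemma 3.** For $0<r\le1$,
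$$\mathbb P\big(\exists t\in[0,1]:\ B[0,1]-B(t)\subset\{z\ge g(y)-r\}\big)\le Cr^{2(p-1)}.$$

*Proof.* Divide $[0,1]$ into $m=\lceil r^{-2}\rceil$ equal intervals $I_j$, and let $d_j=\operatorname{diam}B(I_j)$. Consider the forward increments of $B$ after $I_j$ and the backward increments before $I_j$. These are two independent Brownian motions, independent of $d_j$.

Suppose some $t\in I_j$ has the stated property. Since $g(y)-z$ is $2$-Lipschitz, both motions stay in $D_g$ when started from $(0,2r+2d_j)$. The variable $\xi_j=\sqrt m(2r+2d_j)$ is at least $1$ and has bounded third moment. By Lemma 2(a), the total probability is at most
$$C\sum_{j=1}^m\mathbb E[\xi_j^{2p}]\,\big(j(m-j+1)\big)^{-p/2}\le Cm^{1-p}\le Cr^{2(p-1)}.\qquad∎$$

## 3. Corners: the upper bound

Let $E\subset S$ be nonempty and compact, and let $Q\in\mathcal K_0$, $r>0$, $\eta\ge0$. A time $t$ is an *$(E,Q,r,\eta)$-corner* of $B$ if there is $O\in O(n)$ with $Oe\in E$ and
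$$\langle O(e+q),B(s)-B(t)\rangle\le r+\eta|B(s)-B(t)|\qquad\text{for all }s\in[0,1],\ q\in Q.$$
Let $\mathcal C(E,Q,r,\eta)$ be the set of paths having such a corner. It is closed. We omit $\eta$ when $\eta=0$.

From now on $L$ exceeds a large constant depending only on $n$, and $\ell=\log L$.

**Proposition 4.** If $Q\subset\lambda\mathbb B$ and $\lambda,\eta\le\ell^2/L$, then
$$\mathbb P\big(\mathcal C(E,Q,e^{-L},\eta)\big)\le C(1+\lambda L)^C\,N_E(1/L)\,\exp\big(-\tfrac2\pi LV_1(Q)+C\eta L\big).$$

*Proof.* Put $\delta=1/L$ and $r=e^{-L}$. We may assume $\lambda\ge\delta$.

Take a $\delta$-net of $E$ with $N_E(\delta)$ points. For each net point $u$, fix $O_u\in O(n)$ with $O_ue=u$. Take also a $(\delta/\lambda)$-net of $O(n-1)$ in operator norm, with at most $C(\lambda L)^{n^2}$ elements. Let $\mathcal O$ be the set of products $O_uM$, with $u$ and $M$ in these nets.

If $Oe\in E$, there is a rotation $R$ with $\|R-I\|\le\delta$ that takes $Oe$ to a net point $u$. Then $O_u^{-1}RO\in O(n-1)$. So some $O'\in\mathcal O$ satisfies
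$$|O(e+q)-O'(e+q)|\le3\delta\qquad\text{for all }q\in Q.$$

Put $\eta'=\eta+3\delta$. If $t$ is a corner with matrix $O$, every point $(y,z)=O'^{-1}(B(s)-B(t))$ satisfies
$$z+\eta'|z|\ge w:=h_Q(y)-\eta'|y|-r .$$
Since $\eta'\le\frac12$ and $|w|\le|y|+r$, it follows that
$$z\ge w-2\eta'|w|\ge g(y)-2r,\qquad\text{where } g(y)=h_Q(y)-3\eta'|y|.$$
The function $g$ is $C\ell^2/L$-Lipschitz. Lemma 1 therefore gives
$$p(g)-1\ge V_1(Q)/\pi-C\eta-C/L.$$
Apply Lemma 3 to $O'^{-1}B$ and sum over $O'\in\mathcal O$. ∎

## 4. Corners: the lower bound

### Creating a corner in a bridge

**Lemma 5.** Let $H\ge1$, $0<s\le1$ and $|b|\le H$. Let $Q\in\mathcal K_0$ satisfy $Q\subset\lambda\mathbb B$, where $\lambda H\le c_0(n)$, and put $p=p(h_Q)$. Let $\beta$ be a Brownian bridge from $0$ to $b$ on $[0,3]$. With probability at least $ce^{-CH^2}s^{2(p-1)}$, both of the following hold:

- (i) $\{|x|\le H\}\subset\operatorname{conv}\beta[0,3]\subset\{|x|\le CH\}$;
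- (ii) there is $\tau$ such that $\Phi_Q(\beta(t)-\beta(\tau))\le s$ for all $t\in[0,3]$.

*Proof.* **The middle third.** Let $W=(Y,Z)$ be a Brownian motion on $[0,1]$. Put $k=\lceil100/s^2\rceil$ and $\sigma=k^{-1/2}$. At least $k/4$ of the intervals $J=[\frac{i-1}k,\frac ik]$ lie in $[\frac13,\frac23]$. For each of them, let $\mathcal D_J$ be the intersection of three independent events:

- $\operatorname{diam}W(J)\le4\sigma$, and $\min_JZ$ is smaller than both endpoint values of $Z$ on $J$ by more than $2\sigma$;
- the forward increments after $J$, up to time $1$, satisfy the event of Lemma 2(b);
- the backward increments before $J$, down to time $0$, satisfy the event of Lemma 2(b).

By scaling and Lemma 2(b), $\mathbb P(\mathcal D_J)\ge c\sigma^{2p}$. Since $h_Q\ge0$, on $\mathcal D_J$ the minimum of $Z$ over $[0,1]$ is attained only in the interior of $J$. So these events are disjoint, and their union $\mathcal D$ has probability at least $cs^{2(p-1)}$.

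Let $\tau_0$ be a time at which $Z$ is minimal. Since $\Phi_Q$ is sublinear and $\Phi_Q(x)\le2|x|$, on $\mathcal D$ we have
$$\max_t\Phi_Q(W_t-W_{\tau_0})\le10\sigma\le s,\qquad \min(Z_0,Z_1)\ge Z_{\tau_0}+1,\qquad\operatorname{diam}W[0,1]\le2A+1 .$$

Now take $W_t=\beta(1+t)-\beta(1)$. With respect to Lebesgue measure times Wiener measure, the pair $(\beta(1),W)$ has density
$$(x,W)\mapsto\varphi_1(x)\,\varphi_1(b-x-W_1)/\varphi_3(b),$$
where $\varphi_t$ is the heat kernel. Hence, with probability at least $ce^{-CH^2}s^{2(p-1)}$, we have both $W\in\mathcal D$ and $|\beta(1)-(2nH+1)e|\le1$. Condition on such a middle piece, and put $\tau=1+\tau_0$.

**The outer thirds.** These are now independent bridges. Let $w_0,\dots,w_n$ be the vertices of a regular simplex centred at $0$ with inradius $2H$, so that $|w_i|=2nH$. We impose two requirements.

- The first bridge stays within $\frac12$ of the piecewise linear path through $0,w_0,\dots,w_n,\beta(1)$, with equal time steps.
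- The second bridge stays within $\frac12$ of the linear path from $\beta(2)$ to $b$.

Both paths have Cameron–Martin norm at most $CH$. By the Cameron–Martin formula and Jensen's inequality, shifting a symmetric set by $f$ multiplies its Gaussian measure by at least $e^{-\|f\|^2/2}$. So the requirements hold with probability at least $ce^{-CH^2}$.

The support function of the hull is then at least $2H-\frac12\ge H$ on $S$, and the path stays within $CH$ of $0$. This gives (i).

Every vertex of the two piecewise linear paths is deeper than $\beta(\tau)$ by at least $1$. So for $t\notin[1,2]$,
$$\Phi_Q(\beta(t)-\beta(\tau))\le C\lambda H-\tfrac12<0,$$
provided $c_0$ is small. For $t\in[1,2]$, (ii) holds because $W\in\mathcal D$. ∎

### Intervals in which a corner can be created

Given $L$ and a parameter $H\in[1,\ell]$, set
$$\lambda=\ell^2/L,\quad m=\lceil\exp(L/\ell^5)\rceil,\quad\rho=(3m)^{-1/2},\quad t_j=j/m,\quad I_j=[t_{j-1},t_j].$$
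Let $X_j=\rho^{-1}\operatorname{diam}B(I_j)$. For $u\in S$, call the index $j$ *$u$-good* if $X_j\le H$ and
$$h_K(u+q)\le\langle u+q,B(t_{j-1})\rangle+H\rho\qquad\text{for all }q\perp u\text{ with } |q|\le\lambda.\tag{2}$$

Let $B^j$ be obtained from $B$ by replacing its piece on $I_j$ with a fresh Brownian bridge having the same endpoints. The pair $(B,B^j)$ is exchangeable.

We use two classical facts about random walks with standard Gaussian steps.

- In dimension one, the walk stays at or below $a\ge0$ for $k$ steps with probability at most $C(1+a)/\sqrt{k+1}$ (see [LL, §5.1]).
- In dimension two, the convex hull of the $m$-step walk, including its starting point, has $2\sum_{k=1}^m1/k$ edges on average (Baxter [Ba]).

**Lemma 6.** Fix $u\in S$.

(a) The probability that no index is $u$-good is at most $C\ell^{-3}+Ce^{-cH^2}$.

(b) Let $Q\in\mathcal K_0$ with $Q\subset\lambda\mathbb B$. On the event that $j$ is $u$-good, the conditional probability given $B$ that
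$$K(B)\subset K(B^j),\qquad\operatorname{diam}B^j(I_j)\le CH\rho,\qquad B^j\in\mathcal C(\{u\},Q,e^{-L})\tag{3}$$
is at least $c\exp\big(-CH^2-\frac2\pi LV_1(Q)\big)$.

*Proof.* (a) Let $\mathcal V$ consist of the $2n-2$ vectors $u\pm\sqrt n\,\lambda f_i$, where $(f_i)$ is an orthonormal basis of $u^\perp$. They have length at most $2$. By convexity, it suffices to check the inequality in (2) for $u+q\in\mathcal V$.

Let $J(v)$ be the almost surely unique $k\in\{0,\dots,m\}$ that maximizes $\langle v,B(t_k)\rangle$. Suppose $J(v)\ne J(u)$ for some $v\in\mathcal V$, and project the walk $(B(t_k))$ onto the span of $u$ and $v$. The hull of the projection then has an edge whose outer normal lies between $u$ and $v$. By Baxter's formula and rotation invariance, this has probability at most $C\lambda\log m\le C\ell^{-3}$.

Call $j$ *$v$-high* if $\max_{I_j}\langle v,B\rangle\ge\max_k\langle v,B(t_k)\rangle$. In that case, the forward walk of increments from $t_j$ and the backward one from $t_{j-1}$ both stay at or below $\rho X_j$ in direction $v/|v|$. These walks are independent of each other and of $X_j$. Since $X_j$ has Gaussian tails,
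$$\mathbb P(\text{some $v$-high $j$ has }X_j>H/4)\le C\sum_{j=1}^m\frac{\mathbb E[(1+X_j)^2;X_j>H/4]}{\sqrt{j(m-j+1)}}\le Ce^{-cH^2}.$$

Exclude these two events for all $v\in\mathcal V$, and let $I_j$ have $t_{J(u)}$ as an endpoint. For each $v\in\mathcal V$, the index $j$ is $v$-high, and so is the index of an interval on which $\langle v,B\rangle$ attains its maximum. Hence $X_j\le H/4$ and
$$h_K(v)\le\langle v,B(t_{J(u)})\rangle+H\rho/2\le\langle v,B(t_{j-1})\rangle+H\rho .$$
So $j$ is $u$-good.

(b) Fix $O$ with $Oe=u$. Apply Lemma 5 to
$$\beta(t)=\rho^{-1}O^{-1}\big(B^j(t_{j-1}+\rho^2t)-B(t_{j-1})\big),\qquad s=e^{-L}/\rho\in[e^{-L},1].$$
Domain monotonicity gives $p\ge1$. So by Lemma 1,
$$s^{2(p-1)}\ge e^{-2L(p-1)}\ge c\,e^{-2LV_1(Q)/\pi}.$$

By (i), the new piece has diameter at most $CH\rho$, and its hull contains the ball of radius $H\rho$ about $B(t_{j-1})$. That ball contains the old piece, so $K(B)\subset K(B^j)$.

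Let $v=O(e+q)$ with $q\in Q$. By (2) and $|v|\ge1$, the maximum of $\langle v,B^j\rangle$ over $[0,1]$ is attained on the new piece. By (ii), the time $t_{j-1}+\rho^2\tau$ is therefore a corner of $B^j$. ∎

### Switching

**Proposition 7.** If $Q\in\mathcal K_0$ and $Q\subset(\ell^2/L)\mathbb B$, then
$$\mathbb P\big(B\notin\mathcal C(E,Q,e^{-L})\big)\le C\ell^{-3}+\frac{\ell^C\exp(\frac2\pi LV_1(Q))}{N_E(1/L)} .$$

*Proof.* Take $H=C_1\sqrt{\log\ell}$, with $C_1$ so large that the bound in Lemma 6(a) is $C\ell^{-3}$. The probability in Lemma 6(b) is then at least
$$\pi_0:=\ell^{-C}e^{-2LV_1(Q)/\pi}.$$

**There are many good intervals.** Take a maximal $(\ell^8/L)$-separated subset of $E$. By the pigeonhole principle, it has a subset $\{u_1,\dots,u_N\}$ of diameter at most $1$ with
$$N\ge c\,\ell^{-8n}N_E(1/L).$$
By Lemma 6(a) and Markov's inequality, with probability at least $1-C\ell^{-3}$, at least $N/2$ of the $u_i$ have a good index.

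Put $L'=\log\frac1{2H\rho}\sim L/(2\ell^5)$ and $\theta=(\log L')^2/L'\le\ell^8/L$. Suppose one index $j$ is good for two distinct directions $u,u'$ from the list. Write $u'/\langle u,u'\rangle=u+q$. Then $q\perp u$, $|q|\ge\theta$ and $\langle u,u'\rangle\ge\frac12$. By (2) and convexity,
$$h_K(v)\le\langle v,B(t_{j-1})\rangle+2H\rho\qquad\text{for all }v\in u+[0,q].$$
So $B\in\mathcal C(S,[0,\theta e_1],e^{-L'})$. By Proposition 4, this has probability at most
$$L'^{\,n}\exp\big(-\tfrac2\pi(\log L')^2\big)\le\ell^{-3}.$$

Let $\mathcal G$ be the event that at least $N/2$ distinct indices are good for some $u_i$. We have shown that $\mathbb P(\mathcal G^c)\le C\ell^{-3}$.

**Double counting.** Write $\mathcal C=\mathcal C(E,Q,e^{-L})$, and define
$$T_j=\{B\notin\mathcal C,\ B^j\in\mathcal C,\ K(B)\subset K(B^j)\},$$
$$T_j'=\{B^j\notin\mathcal C,\ B\in\mathcal C,\ K(B^j)\subset K(B)\}.$$
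By exchangeability, $\mathbb P(T_j)=\mathbb P(T_j')$.

On $T_j'$, every corner of $B$ lies in the interior of $I_j$. Indeed, at any other time $t$ we have $B^j(t)=B(t)$. Since $K(B^j)\subset K(B)$, a corner of $B$ at $t$ would also be a corner of $B^j$.

On $T_j'$ the path $B$ has at least one corner, so the events $T'_j$ are pairwise disjoint. Therefore
$$1\ge\sum_j\mathbb P(T_j)\ge\frac N2\,\pi_0\,\mathbb P(\{B\notin\mathcal C\}\cap\mathcal G).$$
The proposition follows. ∎

## 5. Proofs of Theorems 1 and 2

By Carathéodory's theorem, each $x\in K$ is a convex combination of $n+1$ points of the path. One of them, $B(t)$, has weight at least $1/(n+1)$. For this $t$,
$$h_K(v)-\langle v,B(t)\rangle\le(n+1)\big(h_K(v)-\langle v,x\rangle\big)\qquad\text{for all }v\in\mathbb R^n.\tag{4}$$

**Smoothness.** Almost surely $K$ has interior points, so two outer unit normals at one boundary point cannot be antipodal. If they are distinct, the normal cone there contains a segment $u+[0,q]$ with $u\in S$ and $0\ne q\perp u$. By (4), it follows that $B\in\mathcal C(S,[0,(\ell^2/L)e_1],e^{-L})$ for all large $L$.

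By Proposition 4, the probabilities of these events tend to $0$. So almost surely the normal is unique at every boundary point, and it is then continuous by compactness. This recovers the theorem of [AE].

The next lemma translates between corners and slopes.

**Lemma 8.** Suppose $K$ is smooth, and let $r$ be small enough for the slope sets below to be defined.

(a) If a frame over $E$ satisfies $Q\subset O^{-1}\operatorname{conv}G(x,r)+\eta\mathbb B$, then $B\in\mathcal C(E,Q,2(n+1)r,\eta)$.

(b) If $Q\subset\mathbb B$, $0<\delta\le1$ and $B\in\mathcal C(E,Q+\delta\mathbb B,r)$, then some frame over $E$ satisfies $OQ\subset G(x,6r/\delta)$.

*Proof.* (a) Each $v\in\nu(x)+G(x,r)$ has length at most $2$ and is an outer normal at a point within $r$ of $x$. So $h_K(v)-\langle v,x\rangle\le2r$. This inequality extends to convex combinations of such $v$. Now use (4) and the Cauchy–Schwarz inequality.

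(b) Let $t$ be a corner, with matrix $O$. For $q\in Q$, choose $x_q\in\partial K$ maximizing $\langle O(e+q),\cdot\rangle$, and write $O^{-1}(x_q-B(t))=(y,z)$. Then
$$0\le\langle q,y\rangle-z\qquad\text{and}\qquad\langle q,y\rangle-z+\delta|y|\le r .$$
Hence $|y|\le r/\delta$ and $|z|\le2r/\delta$. It follows that $|x_q-x_0|\le6r/\delta$. Since $\nu(x_0)=Oe$, we get $Oq\in G(x_0,6r/\delta)$. ∎

**Proof of Theorem 2.** Since $V_1(Q)=1$ and $0\in Q$, we have $Q\subset\mathbb B$. Put
$$L_k=e^{\sqrt k},\qquad\ell_k=\sqrt k,\qquad b_k^\pm=\frac\pi{2L_k}\big(\log N_E(1/L_k)\pm C_2\log\ell_k\big).$$
Note that $b_k^+=O(\ell_k/L_k)$. If $C_2=C_2(n)$ is large, Propositions 4 and 7 show that each of the following statements fails with probability $O(\ell_k^{-3})=O(k^{-3/2})$:

- $B\notin\mathcal C(E,b_k^+Q,e^{-L_k})$;
- if $b_k^->0$, then $B\in\mathcal C(E,\,b_k^-Q+L_k^{-1}\mathbb B,\,e^{-L_k})$.

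By the Borel–Cantelli lemma, almost surely both hold for all large $k$.

Given a small $r$, let $k(r)$ be the largest $k$ with $e^{-L_k}\ge2(n+1)r$. Let $k'(r)$ be the smallest $k$ with $6L_ke^{-L_k}\le r$. For both indices, $L_k=L(1+O(1/\log L))$, where $L=\log(1/r)$.

Changing $\delta$ by a bounded factor changes $N_E(\delta)$ by a bounded factor, and $\log N_E(1/L)=O(\log L)$. So for both indices,
$$b_k^\pm=\frac\pi{2L}\big(\log N_E(1/L)\pm C_2\log\log L+O(1)\big).$$
Take $C_*=C_2+1$. Lemma 8(a) at $k(r)$ gives assertion 1, and Lemma 8(b) at $k'(r)$ gives assertion 2.

For the statement about $\omega_E$, take $Q=[0,e_1]$. Two normals at a small angle $\alpha$ give a slope of length $\tan\alpha$. Their distance is $2\sin(\alpha/2)=\tan\alpha+O(\alpha^3)$, and this error is negligible. ∎

**Proof of Theorem 1.** Take $E=S$ and use $\log N_S(1/L)=(n-1)\log L+O(1)$. ∎

## 6. Proof of Theorem 3

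Keep $L_k=e^{\sqrt k}$ and $k(r)$ as above, and put $\psi_k=\psi(e^{-L_k})$. Then $\psi_{k(r)}/\psi(r)\to1$. By Theorem 1, the members of $\mathcal S_r(S)$ are uniformly bounded as $r\to0$. So Blaschke's selection theorem applies to them.

**Claim.** Suppose $\log N_E(1/L)/\log L\to\alpha$. Then, almost surely, every limit $Q$ of sets $Q_i\in\mathcal S_{r_i}(E)$ with $r_i\to0$ satisfies $V_1(Q)\le\alpha$.

To prove this, fix $P\in\mathcal K_0$ and $\varepsilon>0$. Proposition 4 gives
$$\mathbb P\big(\mathcal C(E,\psi_kP,e^{-L_k},\varepsilon\psi_k)\big)\le L_k^{\alpha-V_1(P)+C_3\varepsilon+o(1)},$$
where $C_3=C_3(n)$. If $V_1(P)>\alpha+C_3\varepsilon$, this is summable, so only finitely many of these events occur. Almost surely this holds for all such pairs with $\varepsilon$ rational and $P$ in a fixed countable dense set.

Suppose a limit $Q$ has $V_1(Q)>\alpha$. Choose such a pair with $P$ within $\varepsilon/2$ of $Q$. For large $i$ and $k=k(r_i)$,
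$$\psi_kP\subset\psi(r_i)Q_i+\varepsilon\psi_k\mathbb B.$$
By Lemma 8(a), infinitely many of the events occur. This contradiction proves the claim.

The claim with $E=S$ shows that all members of $\mathcal S_r(S)$ are uniformly within $o(1)$ of $\{V_1\le n-1\}$.

Conversely, fix $Q\in\mathcal K_0$ with $\alpha=V_1(Q)\in(0,n-1)$. Choose a compact $E\subset S$ of box dimension $\alpha$, for instance a bi-Lipschitz image of a product of Cantor sets. Theorem 2, applied to $Q/\alpha$, gives for all small $r$ a set $Q_r\in\mathcal S_r(E)$ containing $(1-o(1))Q$.

Every subsequential limit of $Q_r$ contains $Q$, and by the claim it has $V_1\le\alpha$. By strict monotonicity of $V_1$, it equals $Q$. Thus $Q_r\to Q$ almost surely. Apply this to a countable dense family of such $Q$. Since $\{V_1\le n-1\}$ is compact in $\mathcal K_0$, the theorem follows. ∎

## 7. Proof of Theorem 4

**(a), upper bound.** Fix $\varepsilon\in(0,1)$. Take
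$$L_k=(1+\varepsilon)^k,\qquad\theta_k=(1+\varepsilon)\frac{\pi\log\log L_k}{2L_k}.$$
By Proposition 4 with $\lambda=\theta_k$, the event $\mathcal C(\{u\},[0,\theta_ke_1],e^{-L_k})$ has probability at most $k^{-1-\varepsilon+o(1)}$. The Borel–Cantelli lemma and Lemma 8(a) bound the limsup by $(1+\varepsilon)^2\pi/2$. Let $\varepsilon\to0$.

**(a), lower bound.** Fix $\varepsilon\in(0,1)$. Now take
$$\ell_k=k^{1+\varepsilon},\quad L_k=e^{\ell_k},\quad\theta_k=(1-\varepsilon)\frac{\pi\log\ell_k}{2L_k},\quad Q_k=[0,\theta_ke_1]+L_k^{-1}\mathbb B .$$
Use Lemma 6 with $L=L_k$, $Q=Q_k$ and $H=H_k=(\log\ell_k)^{1/3}$. Write $\rho_k$ and $B^{k,j}$ for the corresponding scale and resampled paths.

A $u$-good index exists at level $k$ with probability $1-o(1)$. The lower bound in Lemma 6(b) is $\pi_k=k^{-(1-\varepsilon^2)+o(1)}$, so $\sum_k\pi_k=\infty$. Also $L_{k+1}/(\ell_{k+1}^5L_k)\to\infty$. So for large $k_0$, the diameter bound in (3) satisfies
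$$CH_{k'}\rho_{k'}\le\tfrac12e^{-L_k}\qquad\text{whenever }k'>k\ge k_0 .$$

Let $\mathcal F$ be the set of paths that belong to none of the sets $\mathcal C(\{u\},Q_k,2e^{-L_k})$, $k\ge k_0$. For $k\ge k_0$, let $T_{k,j}$ be the event that $B\in\mathcal F$ and the pair $(B,B^{k,j})$ satisfies (3). Let $T'_{k,j}$ be the same event with the two paths exchanged.

We check that the events $T'_{k,j}$ are pairwise disjoint. For equal $k$, this is the argument of Proposition 7. Suppose $T'_{k,j}$ and $T'_{k',j'}$ both occur, with $k<k'$. The first event gives a $(\{u\},Q_k,e^{-L_k})$-corner $t$ of $B$. By the second, $K(B^{k',j'})\subset K(B)$, and $B(t)$ is within $\frac12e^{-L_k}$ of a point of the path $B^{k',j'}$. Hence $B^{k',j'}\in\mathcal C(\{u\},Q_k,2e^{-L_k})$. This contradicts $B^{k',j'}\in\mathcal F$.

By exchangeability,
$$1\ge\sum_{k\ge k_0}\sum_j\mathbb P(T_{k,j})\ge\sum_{k\ge k_0}\pi_k\,\big(\mathbb P(\mathcal F)-o(1)\big)_+ .$$
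So $\mathbb P(\mathcal F)=0$ for every large $k_0$. By Lemma 8(b), almost surely
$$\omega_u(12L_ke^{-L_k})\ge(1-o(1))\theta_k$$
for infinitely many $k$. The limsup is therefore at least $(1-\varepsilon)\pi/2$. Let $\varepsilon\to0$.

**(b), upper bound.** We have $F_0=S$, and $F_a$ decreases in $a$. So it suffices to treat each rational $a\in(0,n-1)$.

Return to $L_k=e^{\sqrt k}$ and $\psi_k=\psi(e^{-L_k})$, and fix $b\in(0,a)$. Cover $S$ by $O(L_k^{n-1})$ closed caps of radius $1/L_k$. Mark a cap $E$ if $B\in\mathcal C(E,[0,b\psi_ke_1],e^{-L_k})$. By Proposition 4, each cap is marked with probability at most $L_k^{-b+o(1)}$.

By Lemma 8(a), each $u\in F_a$ lies in a marked cap for infinitely many $k$. For $d>n-1-b$, the sum of $(\operatorname{diam}E)^d$ over the marked caps of all levels has finite expectation. Hence $\dim F_a\le n-1-b$. Let $b\uparrow a$.

**(b), lower bound.** We first show that $F_a$ almost surely meets any fixed compact $E\subset S$ with $\dim E>a$.

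Choose $b\in(a,\dim E)$, and replace $E$ by the support of a Frostman measure of exponent $b$. Let $E'$ be the intersection of $E$ with a closed rational ball whose interior meets $E$. Then $E'$ has positive measure, so
$$\liminf_{L\to\infty}\frac{\log N_{E'}(1/L)}{\log L}\ge b.$$
Apply Theorem 2 to each of these countably many sets $E'$, with
$$Q=\frac{[0,e_1]+\varepsilon\mathbb B}{1+\varepsilon V_1(\mathbb B)},\qquad\text{where $\varepsilon>0$ satisfies }\ \frac b{1+\varepsilon V_1(\mathbb B)}>a .$$
For all small $r$ we obtain a point $x$ with $\nu(x)\in E'$ and the following two properties. The normals at points within $r$ of $x$ cover a neighbourhood of $\nu(x)$. One of these normals is at distance greater than $a\psi(2r)$ from $\nu(x)$. Consequently $\omega_{u'}(2r)>a\psi(2r)$ for all $u'$ sufficiently close to $\nu(x)$.

So for each large $k$, the interior of
$$\{u:\omega_u(r)>a\psi(r)\text{ for some }r<1/k\}$$
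meets $E$ in a dense subset of $E$. By Baire's theorem, $F_a\cap E\ne\emptyset$ almost surely.

Now fix $0<\gamma<n-1-a$. Let $\Gamma$ be an independent dyadic fractal percolation set in $[0,1]^{n-1}$ with retention probability $2^{-\gamma}$, embedded in $S$ by a bi-Lipschitz map. We use two standard facts [MP, §9.1]:

- $\Gamma$ has dimension $n-1-\gamma$ with positive probability;
- $\Gamma$ almost surely misses any fixed set of Hausdorff dimension less than $\gamma$.

The condition $u\in F_a$ is jointly Borel in $(B,u)$. So the event $\{F_a\cap\Gamma\ne\emptyset\}$ is analytic, hence measurable for the completed product law. By what we just proved, this event holds almost surely on $\{\dim\Gamma>a\}$.

By Fubini's theorem, for almost every $B$ the set $F_a$ meets $\Gamma$ with positive probability. Hence $\dim F_a\ge\gamma$ almost surely. Let $\gamma\uparrow n-1-a$. ∎
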